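\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\DC}{\mathcal{DC}}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{High-dimensional double knot-cobordism modulo torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every knot of even dimension $n\geq4$ with infinite cyclic group has finite order in the double knot-cobordism group. For odd $n\geq7$, we prove that a knot whose exterior has $\pi_1=\Z$ and $\pi_2=0$ has finite order exactly when the signatures of its Blanchfield form vanish. Thus the Kervaire--Levine classification has a doubly slice analogue modulo torsion, and on these knots Orson's double $L$--theory invariant has torsion kernel.
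\end{abstract}
\maketitle

\section{Introduction}

In this paper we determine, for a large class of high-dimensional knots, which ones have finite order in the double knot-cobordism group. We work in the topological locally flat category. An $n$--knot $K\subset S^{n+2}$ is \emph{doubly slice} if it is an equatorial section of the unknot in $S^{n+3}$. Two knots are \emph{doubly cobordant} if they become isotopic after adding a doubly slice knot to each. The equivalence classes form a group $\DC_n$ under connected sum, because $K\#-K$ is doubly slice \cite{Ze,Su}.

Orson \cite{Or} used the chain complex of the knot exterior to define a homomorphism $\sigma^{DL}$ from $\DC_n$ to a double $L$--group. In his closing remarks he suggested that it could be part of a classification for knots with group $\Z$. We show that modulo torsion it is the whole classification, provided that $\pi_2$ also vanishes when $n$ is odd.

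\subsection{Slice and doubly slice knots in high dimensions}

Kervaire \cite{Ke} proved that even-dimensional knots are slice. Levine \cite{Le69} proved that in odd dimensions $n>1$ every knot is cobordant to a \emph{simple} knot, one whose exterior has the homotopy groups of a circle below the middle dimension, and that the Blanchfield form decides sliceness.

For simple knots in these odd dimensions the Blanchfield form also decides double sliceness, by Sumners \cite{Su} and Kearton \cite{Kea}. Other knots have further obstructions. These come from torsion pairings \cite{St}, from the cohomology ring \cite{Le83}, from the full chain complex \cite{Or} and from the knot group \cite{Ru,OP}. No general way is known to remove homology below the middle dimension within a double cobordism class, even when the group is $\Z$. Orson and Powell ask, in the introduction of \cite{OP}, whether an algebraically doubly slice knot with group $\Z$ must be doubly slice. We address the form of this question in which multiples and stabilisation are allowed.

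\subsection{Double knot-cobordism modulo torsion}

Throughout, $n=4$ or $n\geq6$. Let $\widetilde X_K$ be the infinite cyclic cover of the exterior $X_K$. Call $K$ \emph{admissible} if
\[H_1(\widetilde X_K)=0\quad(n\text{ even}),\qquad H_1(\widetilde X_K)=H_2(\widetilde X_K)=0\quad(n\text{ odd}).\]
This includes all even-dimensional knots with group $\Z$, and all odd-dimensional knots with $\pi_1(X_K)=\Z$ and $\pi_2(X_K)=0$.

\medskip
\noindent{\bf Theorem (\ref{thm:main})}\quad{\sl For $n$ even, every admissible $n$--knot has finite order in $\DC_n$.}
\medskip

For $n$ odd, the real Blanchfield form has a signature $\sigma_{\omega,l}(K)\in\Z$ for each conjugate pair $\omega,\bar\omega$ of unit complex numbers and each Jordan block size $l\geq1$ \cite{Mi,Le89}.

\medskip
\noindent{\bf Theorem (\ref{thm:odd})}\quad{\sl For $n$ odd, every admissible $n$--knot $K$ has a positive multiple which is doubly cobordant to a simple knot. It has finite order in $\DC_n$ if and only if all $\sigma_{\omega,l}(K)$ vanish.}
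\medskip

\noindent{\bf Corollary (\ref{cor:DL})}\quad{\sl The restriction of $\sigma^{DL}$ to the subgroup of $\DC_n$ represented by admissible knots has torsion kernel.}
\medskip

In particular, on this subgroup the cup and Massey products of $\widetilde X_K$ detect no elements of infinite order which the Blanchfield form misses.

\subsection{Organisation}

In Section \ref{sec:surgery} we use Kreck's modified surgery \cite{Kr} to show that the class of an admissible knot depends only on a framed bordism class over a Postnikov section. In Section \ref{sec:completion} we remove the requirement of Poincar\'e duality, obtaining an element $c(T,x)\in\DC_n$ for every suitable complex $T$ and bordism class $x$. In Section \ref{sec:local} we show that $c$ is a rational homotopy invariant modulo torsion. Here we cancel quadratic terms using sums of four squares and the half-unit $(1-t)^{-1}$, which is also central to \cite{Or}. We cancel cubic terms by a Borromean construction. In Section \ref{sec:rational} we use Quillen's Lie models \cite{Qu} to prove that $c$ vanishes rationally. Section \ref{sec:knots} deduces the theorems.

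\section{Surgery and double slicing}\label{sec:surgery}

\subsection{Conventions}

Put $q=\lceil n/2\rceil$, $r=\lfloor n/2\rfloor$ and $b=q-r+2$. So $b=2$ for $n$ even and $b=3$ for $n$ odd, and
\begin{equation}\label{eq:num}
b+r=q+2,\qquad b+2r=n+2,\qquad r\geq b.
\end{equation}

Let $\Lambda=\Z[t^{\pm1}]$, with involution $\bar t=t^{-1}$. It has global dimension 2 and its finitely generated projective modules are free. Hence the dual of a finitely generated module is free. An \emph{Alexander module} is a finitely generated module on which $t-1$ is invertible. Equivalently it is finitely generated and killed by an \emph{Alexander polynomial}, meaning $p\in\Lambda$ with $p(1)=1$. Alexander modules are closed under submodules, quotients and extensions. Those without $\Z$--torsion, which we call \emph{lattices}, have free resolutions of length one \cite{Le77}.

A \emph{$\Z$--space} is a based space with an action of $\Z=\langle t\rangle$. Maps are equivariant, and we work up to maps which are equivalences of underlying spaces. The Borel construction identifies $\Z$--spaces with spaces over $S^1$ equipped with a section. We write $H_j(Y)$ for reduced homology and $H^j(Y;\Lambda)$ for the cohomology of the $\Lambda$--dual of the reduced chain complex. Manifolds over $S^1$ always have $\Lambda$ coefficients. If $H_i$ is $\Lambda$--torsion for $i<j$, the universal coefficient spectral sequence gives an exact sequence
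\begin{equation}\label{eq:uc}
0\to \operatorname{Tors}H^j\to H^j\to\Hom(H_j,\Lambda)\to\Ext^2(H_{j-1},\Lambda)\to H^{j+1}.
\end{equation}
Here $\operatorname{Tors}H^j$ is naturally an extension of $\Ext^1(H_{j-1},\Lambda)$ by $\Ext^2(H_{j-2},\Lambda)$.

Let $Y_{h\Z}$ be the reduced homotopy orbit space, and put $\Omega(Y)=\pi^s_{n+2}(Y_{h\Z})$. This is the framed bordism group of the Borel construction relative to $S^1$. The self-map $t$ acts trivially on it, and $\Omega(Y\times Y')=\Omega(Y)\oplus\Omega(Y')\oplus\Omega(Y\wedge Y')$. We write $P_qY$ for the $q$th Postnikov section.

For a lattice $C$ and $j\geq1$, a free resolution defines a Moore $\Z$--space $M=M(C,j)$, with free cells of dimensions $j$ and $j+1$. It is a suspension if $j\geq2$. For simply connected $Y$, the Puppe sequence gives a natural central extension of groups
\begin{equation}\label{eq:moore}
0\to\Ext^1(C,\pi_{j+1}Y)\to[M,Y]\to\Hom(C,\pi_jY)\to0.
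\end{equation}
Suppose that $Y\to Y'$ is a map of simply connected $\Z$--spaces with $H_i(Y',Y)=0$ for $i\leq j$. By the Hurewicz theorem, every homomorphism $C\to H_{j+1}(Y',Y)$ is realised by extending the map over some $Y\cup CM$. The rational analogue holds after multiplying the homomorphism by a positive integer. We call this \emph{attaching a cone}.

We use two facts from surgery theory \cite[Chapters 5, 6]{Wa}, \cite{Sh,KS}, with $l\geq3$.
\begin{enumerate}
\item[(S1)] In a framed $2l$--manifold with group $\Z$, let $F\subset H_l$ be a free summand with a spherical basis and unimodular intersection form. Then $F$ can be removed by surgery, after connected sum with copies of $S^l\times S^l$ and of a closed Milnor or Kervaire manifold. This holds because $L_{2l}(\Lambda)=L_{2l}(\Z)$.
\item[(S2)] A \emph{handlebody} $U$ is a boundary sum of $S^1\times D^{2l}$ and copies of $S^l\times D^{l+1}$. Every lagrangian of the quadratic form on $H_l(\partial U)$ has a lagrangian complement. A basis of the complement is represented by disjoint framed spheres, and surgery on these turns $\partial U$ into $S^1\times S^{2l-1}$.
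\end{enumerate}

\subsection{A bordism criterion for double sliceness}

\begin{definition}
A \emph{$q$--type} is a $(b-1)$--connected $\Z$--space $Q$ such that $\pi_jQ=0$ for $j>q$ and $H_j(Q)$ is an Alexander module for $j\leq q+1$. A \emph{pair} $(Q,\xi)$ is a $q$--type with a class $\xi\in\Omega(Q)$. The sum of two pairs is $(P_q(Q\vee Q'),\xi+\xi')$.

A \emph{homology splitting} of $Q$ consists of maps $p_\pm\colon Q\to Q_\pm$ to $q$--types such that $H_j(Q)\to H_j(Q_+)\oplus H_j(Q_-)$ is bijective for $j\leq q$ and onto for $j=q+1$. The pair is \emph{split} if it has a homology splitting with $(p_\pm)_*\xi=0$.
\end{definition}

Let $K$ be admissible. Apply the plus construction to the perfect commutator subgroup of $\pi_1X_K$, pass to the infinite cyclic cover, and collapse the lift of a meridian. This gives a $(b-1)$--connected $\Z$--space $X(K)$, and $Q(K)=P_qX(K)$ is a $q$--type. The exterior, framed as a subset of $\partial D^{n+3}$, defines $\xi(K)\in\Omega(Q(K))$. Connected sum of knots corresponds to sum of pairs, and $-K$ has the pair $(Q(K),-\xi(K))$.

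\begin{theorem}\label{thm:split}
If $(Q(K),\xi(K))$ is split, then $K$ is doubly slice.
\end{theorem}

\begin{proof}
First, $K$ is slice. For $n$ even this is \cite{Ke}. For $n$ odd the splitting makes the rational Blanchfield form hyperbolic, and \cite{Le69} applies. So $M=X_K\cup (D^{n+1}\times S^1)$ is a framed boundary over $S^1$. By hypothesis it then has framed nullbordisms $W_\pm$ over the Borel constructions of $Q_\pm$. By interior surgery we make the maps from $W_\pm$ to these spaces $(q+1)$--connected.

Put $W=W_+\cup_MW_-$. Then $\pi_1W=\Z$, and $H_j(W)=0$ for $0<j\leq q$ by Mayer--Vietoris. Since $H_{q+1}(M)$ maps onto $H_{q+1}(Q_+)\oplus H_{q+1}(Q_-)$, the module $H_{q+1}(W)$ is generated by the images of
\[F_\pm=\ker\big(H_{q+1}(W_\pm)\to H_{q+1}(Q_\pm)\big).\]
These kernels consist of spherical classes. We now kill $H_{q+1}(W)$ without changing $M$.

Suppose $n$ is odd, so that $\dim W=2q+2$. Then $H_{q+1}(W)$ is free with unimodular intersection form. The images of $F_+$ and $F_-$ are orthogonal and generate, so they are complementary unimodular summands. Lift their bases to $F_\pm$ and apply (S1) in each $W_\pm$.

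Suppose $n$ is even, so that $\dim W=2q+3$. Choose handlebodies $U_\pm\subset\operatorname{int}W_\pm$ whose cores generate $F_\pm$, and deform the reference maps so that $U_\pm$ map to $S^1$. Let $W^0=W_+^0\cup_MW_-^0$ be their complement and put $H_\pm=H_{q+1}(\partial U_\pm)$. By \cite[Chapter 6]{Wa}, the map $H_+\oplus H_-\to H_{q+1}(W^0)$ is onto and its kernel $G$ is a lagrangian.

We claim that $G=(G\cap H_+)\oplus(G\cap H_-)$. By \eqref{eq:uc},
\[H^{q+1}(M)=H^{q+1}(Q_+;\Lambda)\oplus H^{q+1}(Q_-;\Lambda).\]
A class from $Q_\pm$ extends over $(W_\pm^0,\partial U_\pm)$, so its Poincar\'e dual bounds in $W^0_\pm$. Hence each $m\in H_{q+1}(M)$ is a sum $m_++m_-$ with $m_\pm$ zero in $W_\pm^0$. Let $(a_+,a_-)\in G$. By Mayer--Vietoris, $a_+$ is homologous in $W_+^0$ to some such $m$, and so to $m_-$. Since $m_-$ vanishes in $W^0$, we get $a_+\in G$, proving the claim. Now apply (S2) to each lagrangian $G\cap H_\pm$: attach handles to $W^0_\pm$ along a complement and cap off with $S^1\times D^{n+2}$. This kills $H_{q+1}$.

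In both cases $M$ now separates a homotopy $S^1\times S^{n+2}$, which we still call $W$. Do surgery on $W$ along $(D^{n+1}\times[-1,1])\times S^1$, taken in a bicollar of $M$. The result is a homotopy $(n+3)$--sphere, in which $M$ has become the original $S^{n+2}$. The belt sphere meets $S^{n+2}$ in $K$, and its exterior is a homotopy circle. The Poincar\'e conjecture, the Schoenflies theorem and Stallings' unknotting theorem \cite{Sta} finish the proof.
\end{proof}

The sum of $(Q,\xi)$ and $(Q,-\xi)$ is split by the two maps $(1,1),(t,1)\colon Q\vee Q\to Q$, since $t-1$ is invertible on the relevant homology. This is the homotopy version of Zeeman's twist spinning. So knots with isomorphic pairs are doubly cobordant. When $(Q,\xi)$ comes from a knot we write $[Q,\xi]\in\DC_n$ for its class.

\subsection{Realisation}

\begin{definition}\label{def:ns}
A pair $(Q,\xi)$ is \emph{nonsingular} if the cap product with $\xi$,
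\[H^j(Q;\Lambda)\to H_{n+2-j}(Q),\]
is onto for $j=r+1$, bijective for $r+1<j\leq q+1$, and injective on the subgroup $\Ext^2(H_q(Q),\Lambda)$ for $j=q+2$.
\end{definition}

\begin{theorem}\label{thm:real}
Every nonsingular pair comes from a knot with group $\Z$.
\end{theorem}

\begin{proof}
Let $B$ be the Borel construction of $Q$. Represent $\xi$ by a closed framed manifold $M$ with an $(r+1)$--connected map to $B$.

It suffices to represent $\xi$ by a framed manifold $X$ with boundary $S^n\times S^1$, such that $X\to B$ is $(q+1)$--connected and $H_j(X)$ is an Alexander module for $0<j\leq r+1$. Indeed, by duality $X$ is then a homology circle, and $X\cup(S^n\times D^2)$ is a sphere. Of the two gluings that differ by the Gluck twist, choose the one for which the framing extends over a meridian disc. A framing of a homology circle is determined on a meridian, so the resulting knot has the pair $(Q,\xi)$.

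Suppose $n$ is even, and apply \eqref{eq:uc} to $M$ with $j=q+1$. Its last map is injective by the last condition in Definition \ref{def:ns}. So $H_{q+1}(M)$ modulo torsion is free with unimodular intersection form. The torsion submodule is Poincar\'e dual to $H^{q+1}(Q;\Lambda)$. It is therefore an Alexander module, and it maps onto $H_{q+1}(Q)$. We may thus choose a free complement in the kernel of $H_{q+1}(M)\to H_{q+1}(Q)$. Its basis is represented by spheres which are nullhomotopic in $B$. Remove a tubular neighbourhood of the base circle and apply (S1). We add the Milnor or Kervaire manifolds in a collar of the boundary, so that the framing extends over them. This gives $X$.

Suppose $n$ is odd. Choose a handlebody $U\subset M$, mapping to $S^1$, whose cores generate the kernel of $H_q(M)\to H_q(Q)$. Let $M_0$ be its complement. The map $H_j(M,U)\to H_j(Q)$ is bijective for $j\leq q$. Apply \eqref{eq:uc} to $H^{q+1}(M,U)\cong H_q(M_0)$. Again the last map is injective. So $H_q(M_0)$ is the sum of a free module and a copy of $H^{q+1}(Q;\Lambda)$, and the latter maps isomorphically to $H_q(Q)$. The kernel of $H_q(M_0)\to H_q(Q)$ is therefore free. It is also the image of $H_q(\partial U)$. Hence
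\[G=\ker(H_q(\partial U)\to H_q(M_0))\]
is a direct summand, of half rank by duality.

The first condition in Definition \ref{def:ns} shows that $H_{q+1}(M_0)\cong H^q(M,U)$ maps onto $H_{q+1}(Q)$. So $\pi_{q+1}(B,M_0)=H_{q+1}(B,M_0)$ injects into $H_q(M_0)$, and the spheres representing $G$ are nullhomotopic in $M_0$. They bound framed immersed discs, so their intersections and self-intersections in $\partial U$ vanish, as in \cite[Lemma 5.7]{Wa}. Thus $G$ is a lagrangian. By (S2), attaching handles to $M_0$ along a complement gives $X$. Its class is still $\xi$, since $U$ and the new handles map to $S^1$.
\end{proof}

\subsection{Triple classes}

Let $Q'\times E$ be a $q$--type, where $E$ is an $(r-1)$--connected infinite loop $\Z$--space. Given $u\in\pi_b(Q'\times E)$ and $z,z'\in\pi_r(E)$, addition in $E$ defines a map
\[u+z+z'\colon S^b\times S^r\times S^r\to Q'\times E.\]
Give each sphere its bounding framing. We call the resulting element of $\Omega(Q'\times E)$ a \emph{triple class}.

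\begin{lemma}\label{lem:triple}
Let $(Q,\xi)$ be nonsingular, with a homology splitting $p_\pm\colon Q\to Q_\pm=Q'_\pm\times E_\pm$ of this form. If each $(p_\pm)_*\xi$ is a sum of triple classes, then $[Q,\xi]=0$.
\end{lemma}

\begin{proof}
Let $p$ be an Alexander polynomial killing $\pi_r(E_\pm)$. For each triple class on the $\pm$ side take two copies of $P_qM(\Lambda/p,r)$, and map them to $E_\pm$ by sending their generators to $z$ and $z'$. Let $Y_\pm$ be the product of the first copies and $Y'_\pm$ the product of the second copies. Put $Y=Y_+\times Y_-$ and $Y'=Y_+'\times Y'_-$. Lift each $u\in\pi_b(Q_\pm)$ to a class in $\pi_b(Q)$ killed by $p_\mp$. Each triple class now lifts to a map $S^b\times S^r\times S^r\to Q\times Y\times Y'$. Let $\eta$ be the sum of all these lifts, and put $J=(Q\times Y\times Y',\xi-\eta)$.

By \eqref{eq:num}, products of homology classes from different factors have degree at least $q+2$. The new factors and $\eta$ do not affect the conditions of Definition \ref{def:ns}, so $J$ is nonsingular. Map $J$ to $Q_\pm\times Y_\mp\times Y'_\mp$ by adding the images of $Y_\pm$ and $Y'_\pm$ to $p_\pm$. This splits $J$. The sum of $(Q,-\xi)$ and $J$ is also split, with targets $Q\times Y$ and $Q\times Y'$: use the projections on $J$, and the maps $1$ and $t$ on the other copy of $Q$. So $[Q,\xi]=[J]=0$.
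\end{proof}

\section{Knots from complexes without duality}\label{sec:completion}

\begin{definition}
An \emph{Alexander complex} is a $(b-1)$--connected $\Z$--space $T$ whose homology groups are Alexander modules, with $H_{q+1}(T)$ a lattice and $H_j(T)=0$ for $j>q+1$. A \emph{marked complex} is $(T,x)$ with $x\in\Omega(P_qT)$. Marked complexes are added by wedge sum.
\end{definition}

An Alexander complex is equivalent to a finite free $\Z$--complex with cells of dimension at most $q+2$.

For $n$ even put $I(T)=0$. For $n$ odd, let $F=K(\pi_qT,q)\to P_qT$ be the $(q-1)$--connected cover. Let $I(T)\subset\Omega(P_qT)$ be the image of $\Omega(F\wedge F)$ under $F\times F\xrightarrow{+}F\to P_qT$.

\begin{definition}
A \emph{homology splitting} of $T$ consists of maps $T\to T_\pm$ to Alexander complexes inducing $H_*(T)\cong H_*(T_+)\oplus H_*(T_-)$. We call $(T,x)$ \emph{split} if some homology splitting sends $x$ into $I(T_+)$ and into $I(T_-)$.
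\end{definition}

\subsection{Completion}

Let $T^\vee$ be the $(n+2)$--fold suspension of the dual of $\Sigma^\infty T$ over the spherical group ring of $\Z$. It comes with a class $\delta_T\in\pi_{n+2}((T\wedge T^\vee)_{h\Z})$ which identifies maps $T^\vee\to\mathbf F$ with $\pi_{n+2}((T\wedge\mathbf F)_{h\Z})$, for any $\Z$--spectrum $\mathbf F$. We have $H_i(T^\vee)=H^{n+2-i}(T;\Lambda)$, so $T^\vee$ is $(r-1)$--connected. Put
\[P=P_qT,\qquad\mathbf E=\tau_{\leq q}T^\vee,\qquad E=\Omega^\infty\mathbf E.\]
The fibre of the counit $\Sigma^\infty E\to\mathbf E$ is $(2r-1)$--connected, and its $\pi_{2r}$ is generated by the products $z+z'\colon S^r\times S^r\to E$. Since $b+2r=n+2$, the map
\begin{equation}\label{eq:counit}
\Omega(P\wedge E)\to\pi_{n+2}((P\wedge\mathbf E)_{h\Z})
\end{equation}
is onto, with kernel generated by triple classes. A \emph{completion} of $(T,x)$ is a pair $(P\times E,x+y)$, where $y$ lifts the image of $\delta_T$ under \eqref{eq:counit}.

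A completion is nonsingular. To see this, note that $H_j(P\times E)=H_j(P)\oplus H_j(E)$ for $j\leq q+1$. These summands agree with $H_j(T)$ and $H_j(T^\vee)$ for $j\leq q$, and are quotients of them for $j=q+1$. By \eqref{eq:uc}, the cohomology groups in Definition \ref{def:ns} are likewise those of $T$ and $T^\vee$. The cap product has no component from $E$ to $E$, and its two mixed components are induced by the duality isomorphisms. The three conditions follow.

\begin{proposition}\label{prop:c}
The class $c(T,x)=[P\times E,x+y]\in\DC_n$ is independent of $y$. It is additive and vanishes on split marked complexes.
\end{proposition}

\begin{proof}
We first show that every completion of a split $(T,x)$ has class zero. The splitting gives $T^\vee=T_+^\vee\vee T_-^\vee$, $E=E_+\times E_-$ and $\delta_T=\delta_{T_+}+\delta_{T_-}$. With $P_\pm=P_qT_\pm$, the maps
\[P\times E\to P_\pm\times E_\mp\]
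form a homology splitting. The image of $y$ in $\Omega(P_\pm\wedge E_\mp)$ is killed by the counit, so it is a sum of triple classes. For $n$ even the images $x_\pm$ of $x$ are zero, and Lemma \ref{lem:triple} applies.

For $n$ odd we alter the splitting to cancel $x_\pm\in I(T_\pm)$. Let $\pi=\pi_qT_+$ and $F=K(\pi,q)$. The principal action $P_+\times F\to P_+$ sends some $\eta\in\Omega(P_+\wedge F)$ to $-x_+$. By connectivity, the counit identifies $\Omega(P_+\wedge F)$ with $\pi_{n+2}((P_+\wedge\Sigma^qH\pi)_{h\Z})$, and the corresponding group for $T_+$ maps onto it. A lift of $\eta$ is a map $T_+^\vee\to\Sigma^qH\pi$, which gives $\lambda\colon E_+\to F$. Alter $P\times E\to P_+\times E_-$ by letting $\lambda$ act on $P_+$. This adds $-x_+$ to the image of $y$. There is no other change, since $P_+\wedge F\wedge E_-$ is $(n+2)$--connected. Do the same on the other side. The change in homology is triangular, so we still have a homology splitting, and Lemma \ref{lem:triple} applies.

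By \eqref{eq:num}, a sum of completions is a completion of the sum. As $(T,x)+(T,-x)$ is split, every completion of $(T,x)$ is inverse in $\DC_n$ to one fixed completion of $(T,-x)$. This proves independence and additivity.
\end{proof}

\begin{corollary}\label{cor:retract}
If $i\colon T\to T'$ has a retraction $\rho$, then $c(T',i_*x)=c(T,x)$.
\end{corollary}

\begin{proof}
The maps $(i,1)$ to $T'$ and $(t,\rho)$ to $T$ split $(T,x)+(T',-i_*x)$.
\end{proof}

\subsection{Comparison with the original knot}

For $n$ odd, a class $\xi\in\Omega(Q)$ gives a $t$--invariant element of $H_{2q}(Q;\Q)$. This defines a cup product form on the ordinary cohomology $H^q(Q;\Q)$. Call $(Q,\xi)$ \emph{rationally hyperbolic} if this form has two complementary $t$--invariant lagrangians. For a knot, this says that the rational Blanchfield form is hyperbolic. For $n$ even we call every pair rationally hyperbolic.

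\begin{lemma}\label{lem:stable}
Let $E=\Omega^\infty\mathbf E$ be as above. If $(E,\xi)$ is nonsingular and rationally hyperbolic, then $16[E,\xi]=0$.
\end{lemma}

\begin{proof}
Work in the groups $\Omega(E^k)$ modulo triple classes. For a map of spectra $a\colon\mathbf E\to\mathbf E^k$, put $\Phi(a)=a_*\xi$. Then $\Phi(a+a')=\Phi(a)+\Phi(a')+\beta(a,a')$, where $\beta$ is induced by the reduced diagonal of $\xi$. The failure of $\beta$ to be biadditive comes from $\Omega(E\wedge E\wedge E)$. This group is zero if $r>b$ and gives triple classes if $r=b$. So $\beta$ is biadditive.

The map $1-t$ is invertible on $\mathbf E$. For $a_0=(1-t)^{-1}a$ we have $a_0=a+ta_0$ and $\Phi(ta_0)=\Phi(a_0)$. It follows that
\begin{equation}\label{eq:half}
\Phi(a)=\beta'(a,a),\qquad\text{where }\beta'(a,a')=-\beta\big(a,t(1-t)^{-1}a'\big).
\end{equation}

For $n$ even, $\beta'$ is rationally zero for degree reasons, and we put $w=1$. For $n$ odd, $\beta'$ is rationally determined by the form on $H^q(E;\Q)$. Since $\Q[t^{\pm1}]$ is a principal ideal domain, $\mathbf E_\Q$ is a sum of Eilenberg--MacLane spectra. So it has an involution $w$ acting by $+1$ and $-1$ on the two lagrangians. In either case, for sufficiently divisible $m$ there is a self-map $v$ of $\mathbf E$, rationally equal to $mw$, with
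\[v^2=m^2,\qquad\beta'(av,a'v)=-m^2\beta'(a,a'),\qquad\beta'(av,a')+\beta'(a,a'v)=0.\]
Indeed these identities hold rationally, and it suffices to arrange them when $a,a'$ are the two inclusions into $\mathbf E^2$.

Write $m^2-1$ as a sum of four squares. This gives an integral $4\times4$ matrix $A_0$ with $A_0A_0^T=m^2-1$. The symmetric matrix $A=\left(\begin{smallmatrix}0&A_0\\A_0^T&0\end{smallmatrix}\right)$ has $A^2=m^2-1$. So $U=v+A$ is an automorphism of $\mathbf E^8$, with inverse $v-A$. Let $e_i$ be the inclusions of the summands. Expanding \eqref{eq:half} gives
\[\sum_i\Phi(Ue_i)=\big(-m^2+(m^2-1)\big)\sum_i\Phi(e_i)=-\sum_i\Phi(e_i).\]
Now apply Lemma \ref{lem:triple} to the homology splitting $(U,1),(tU,1)\colon E^{16}\to E^8$.
\end{proof}

\begin{proposition}\label{prop:compare}
Let $K$ be an admissible knot whose pair is rationally hyperbolic. Then $16[K]=16c(T,x)$ for some marked complex $(T,x)$.
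\end{proposition}

\begin{proof}
Put $X=X(K)$. By attaching cones to a point, build an Alexander complex $T$ with a $(q+1)$--connected map $T\to X$. Then $P=Q(K)$, and we take $x=\xi(K)$.

The reduced diagonal of the framed fundamental class lies in $\Omega(X\wedge X)$. By Poincar\'e duality it identifies $\Sigma^\infty X$ with $X^\vee$, and it then corresponds to $\delta_X$. The composite $\Sigma^\infty X\simeq X^\vee\to T^\vee\to\mathbf E$ gives a map $u\colon P\to E$. We have
\[(1,u)_*x=x+y+u_*x\in\Omega(P\times E),\]
where $y$ lifts the image of $\delta_T$, by naturality of duality. The automorphism $(s,e)\mapsto(s,e-u(s))$ of $P\times E$ takes $x+y$ to $x-u_*x$. So this completion is the sum of $(P,x)$ and $(E,-u_*x)$.

The cap product of this sum is block diagonal, so $(E,-u_*x)$ is nonsingular. For $n$ odd, $u$ induces an isomorphism on $H_q(-;\Q)$, being dual to $T\to X$. So $(E,-u_*x)$ is rationally hyperbolic, and Lemma \ref{lem:stable} finishes the proof.
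\end{proof}

\section{Localisation}\label{sec:local}

We now show that rational equivalences preserve $c$ modulo torsion. The main step is the following.

\begin{proposition}\label{prop:cone}
Let $(T,x)$ be a marked complex and $g\colon M=M(C,j)\to T$ a map, with $b-1\leq j\leq q+1$. Suppose that $T'=T\cup_gCM$ is an Alexander complex, and let $x'$ be the image of $x$. If $C$ is killed by an Alexander polynomial $p$ which is coprime to $\bar p$ over $\Q$, then $8c(T,x)=8c(T',x')$.
\end{proposition}

\subsection{Gluing copies of a complex}

We factor $g$ as $M\xrightarrow{g_0}S\to T$, where $S$ is a Moore space. If $j\geq b$ take $S=M$. If $j=b-1$ take a Moore space $S\to T$ of degree $b$ which is onto on $\pi_b$. Then $g$ lifts by \eqref{eq:moore}, since $\Ext^2(C,-)=0$. In either case $S$ is a suspension and an Alexander complex, and $g_0^*\colon[S,B]\to[M,B]$ is a homomorphism for every wedge $B$ of copies of $S$.

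A \emph{list} on such a wedge $B$ is a finite family of elements $a_e\in[M,B]$, each with a sign. Glue one copy of $T$ to $B$ for each entry, by the homotopy pushout of $g$ and $a_e$. Mark the result by the signed sum of the copies of $x$, and call it $B\langle a\rangle$. It is a marked complex, because its quotient by $B$ is a wedge of copies of $T'$. Replacing an entry by a $t$--translate does not change it.

\begin{lemma}\label{lem:circuit}
Let $p_\pm\colon B\to B_\pm$ be a homology splitting by wedges of copies of $S$. Suppose the list is a union of cyclic sequences $a_1,\dots,a_{2l}$ with alternating signs, in which
\[p_+a_i=t^{k_i}p_+a_{i+1}\ \ (i\text{ odd}),\qquad p_-a_i=t^{k_i}p_-a_{i+1}\ \ (i\text{ even}),\qquad\textstyle\sum k_i=\pm1.\]
Then $B\langle a\rangle$ is split.
\end{lemma}

\begin{proof}
For each odd $i$, glue a copy of $T$ to $B_+$ along $p_+a_i$. Map the $i$th and $(i+1)$st copies of $T$ to it by $1$ and $t^{-k_i}$. This extends $p_+$ and kills the marking. Treat $B_-$ in the same way, using even $i$. Modulo $B$ and $B_\pm$, each cyclic sequence contributes a square matrix acting on copies of $H_*(T')$. Its determinant is a unit times $1-t$, so it acts invertibly. Now apply the five lemma.
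\end{proof}

We will obtain cyclic sequences from Euler circuits. Regard an entry as an edge joining the $t$--orbit of $p_+a_e$ to the $t$--orbit of $p_-a_e$ in a bipartite graph, directed according to its sign. Suppose that this graph is connected and that the signs sum to zero at each vertex. Then it has an Euler circuit. If the trivial map is a vertex, the exponent $k_i$ there can be chosen freely, so Lemma \ref{lem:circuit} applies.

\subsection{Cancelling quadratic terms}

By \eqref{eq:moore}, a $t$--invariant subgroup of $[M,B]$ is nilpotent and its abelianisation is killed by $p^2$. In particular $t-1$ is invertible on the abelianisation.

Let $W$ be a wedge of four copies of $S$, and let $e_1,\dots,e_4\in[M,W]$ be given by $g_0$. Let $\Gamma$ be the group generated by their $t$--translates, and let $\mathfrak a\subset\Z[\Gamma]$ be the augmentation ideal.

\begin{lemma}\label{lem:words}
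There are words $a_1,\dots,a_8$ in the translates of the $e_i$, with exponent matrix $(1\ U)$ for some $U\in SL_4(\Z)$, such that
\[\textstyle\sum_i(a_i-1)\in\mathfrak a^3+(t-1)\mathfrak a.\]
\end{lemma}

\begin{proof}
Let $\Phi(a)$ be the class of $a-1$ in $\mathfrak a/(\mathfrak a^3+(t-1)\mathfrak a)$. Then $\Phi(aa')=\Phi(a)+\Phi(a')+\beta(a,a')$, where $\beta(a,a')=(a-1)(a'-1)$ is biadditive on $\Gamma^{ab}$ and $t$--invariant. Choose an integer $m\geq2$ in the ideal $(p^2,\bar p^{\,2})$. Since $\beta(\lambda a,a')=\beta(a,\bar\lambda a')$, we have $m\beta=0$.

If $a'\in[\Gamma,\Gamma]$ then $\Phi(aa')=\Phi(a)+\Phi(a')$. So modulo the subgroup $\Phi([\Gamma,\Gamma])$, the function $\Phi$ is defined on $\Gamma^{ab}$ and satisfies \eqref{eq:half}. Writing $m-1$ as a sum of four squares gives an integral matrix $U_0$ with $U_0U_0^T=m-1$ and determinant $(m-1)^2$. Its reduction modulo $m$ lifts to $U\in SL_4(\Z)$, and $UU^T\equiv-1\pmod m$.

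Take $a_i=e_i$ for $i\leq4$, and let $a_5,\dots,a_8$ be words given by the columns of $U$. Then \eqref{eq:half} shows that $\sum\Phi(a_i)\in\Phi([\Gamma,\Gamma])$. Multiply $a_8$ by an element of $[\Gamma,\Gamma]$ to make the sum zero.
\end{proof}

\subsection{Cancelling cubic terms}

\begin{proof}[Proof of Proposition \ref{prop:cone}]
Let $V$ be a wedge of eight copies of $S$, with $v_1,\dots,v_8\in[M,V]$ given by $g_0$. Let $J_0$ be the marked complex defined by the list on $V$ with the eight positive entries $v_i$ and eight negative trivial entries. By Corollary \ref{cor:retract},
\[c(J_0)=8c(T,x)-8c(T',x').\]
We construct a split marked complex $J$ such that $J_0-J$ is also split. Here $-J$ denotes $J$ with the opposite marking.

\smallskip
\emph{The splitting.} Put $a_i^+=a_i$. Put $a_i^-=a_i$ for $i\leq4$ and $a_i^-=ta_i$ for $i>4$. These words define two maps $V\to W$. They form a homology splitting, with matrix
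\begin{equation}\label{eq:matrix}
\begin{pmatrix}1&U\\1&tU\end{pmatrix}.
\end{equation}
Let $A$ and $A'$ be copies of $W\vee W$, with inclusions $\iota_\pm\colon W\to A$ and $\iota'_\pm\colon W\to A'$. Put $B=V\vee A\vee A'$ and $B_\pm=W\vee W\vee W$. Define $p_\pm\colon B\to B_\pm$ as follows. It maps $V$ to the first summand by the words $a_i^\pm$. It maps $\iota_\pm W$ and $\iota'_\pm W$ identically to the first summand. It maps $\iota_\mp W$ and $\iota'_\mp W$ identically to the second and third summands respectively. This is a homology splitting.

Let $\Pi\subset[M,A]$ be generated by $\iota_+\Gamma$ and $\iota_-\Gamma$, and define $\Pi'\subset[M,A']$ similarly. A \emph{label} is a triple $(v,w,w')$, where $w\in\Pi$, $w'\in\Pi'$, and $v$ is one of the formal symbols $1$ or $t^kv_i$. It represents $vww'\in[M,B]$. We regard it as an edge joining its images under $p_+$ and $p_-$. For now we do not pass to $t$--orbits.

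\smallskip
\emph{Connectivity.} We claim that the edges $(v,w,1)$ form a connected graph. The group $\Pi$ acts on this graph by right translation. Let $\Pi_0$ be the stabiliser of the component of $(1,1,1)$; it is $t$--invariant. The edge $(v_i,1,1)$ meets both $(1,\iota_+a_i^+,1)$ and $(1,\iota_-a_i^-,1)$. Hence $(\iota_+a_i^+)(\iota_-a_i^-)^{-1}\in\Pi_0$. By \eqref{eq:matrix}, these elements generate $\Pi^{ab}$ over $\Lambda$. Since $\Pi$ is nilpotent, $\Pi_0=\Pi$. Every edge $(v,w,1)$ meets an edge with $v=1$, so the claim follows. The same holds for the edges $(v,1,w')$.

\smallskip
\emph{The correction.} By Lemma \ref{lem:words}, modulo $t-1$ the element $\sum(a_i^+-1)$ is an integer combination of products $(g_1-1)(g_2-1)(g_3-1)$ with $g_i\in\Gamma$. For each product, a path in our graph gives an integer combination $\gamma$ of labels $(v,w,1)$ with $p_+\gamma=g_1-1$ and $p_-\gamma=0$. Then
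\[\gamma\cdot(\iota_+g_2-1)(\iota'_+g_3-1)\]
is a combination of labels which maps to the given product under $p_+$, and to zero under $p_-$. It also becomes zero if we replace every $w$ by $1$, or every $w'$ by $1$. Subtract these terms, and the analogous terms for the other side, from $\sum_i\big((v_i,1,1)-(1,1,1)\big)$. We obtain a combination $\mu$ of labels such that:
\begin{enumerate}
\item[(i)] $p_+\mu$ and $p_-\mu$ vanish after passing to $t$--orbits;
\item[(ii)] replacing every $w$, or every $w'$, by $1$ turns $\mu$ into the list defining $J_0$.
\end{enumerate}

Next we enlarge the support of $\mu$. Let $O\subset\Pi'$ consist of $1$ and the third coordinates occurring in $\mu$. Choose a finite connected set $\mathcal T$ of edges $(v,w,1)$. Require that it contain $(1,1,1)$, all $(v_i,1,1)$, and $(v,w,1)$ whenever some $(v,w,w')$ occurs in $\mu$. Choose a finite connected set $\mathcal T'$ of edges $(v,1,w')$ containing $(1,1,w')$ for all $w'\in O$. Then $\mathcal S=(\mathcal T\cdot O)\cup\mathcal T'$ is connected and contains the support of $\mu$. Up to $t$--translation, if it contains $(v,w,w')$ then it contains $(v,w,1)$ and $(v,1,1)$.

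Let $J$ be defined by the list on $B$ consisting of $\mu$, together with one positive and one negative entry for each label in $\mathcal S$. By (i), connectivity and the Euler circuit argument, $J$ is split.

\smallskip
\emph{The second splitting.} The complex $J_0-J$ is defined by a list on $V\vee B$. Map $V\vee B$ to $V\vee A$ and to $V\vee A'$, using the projections on $B$, and using $1$ and $t$ respectively on the extra copy of $V$. This is a homology splitting.

Translate the labels so that each $v$ is $1$ or some $v_i$, and group the entries according to $v$. Within a group, regard $(v,w,w')$ as an edge joining a vertex $w$ to a vertex $w'$. Regard an entry of $J_0$ as a further edge $(v,1,1)$. The resulting graph is balanced by (ii). It is connected, because $(v,w,w')$ meets $(v,w,1)$, which meets $(v,1,1)$. Take an Euler circuit.

For $v=v_i$, the circuit uses exactly one entry of $J_0$. This entry contributes the only nonzero exponent, so the total exponent is $\pm1$. For $v=1$, the circuit passes through the trivial map, where we may choose the exponent. Lemma \ref{lem:circuit} shows that $J_0-J$ is split. Thus $c(J_0)=c(J)=0$.
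\end{proof}

\begin{theorem}\label{thm:local}
If $f\colon T\to T'$ is a rational equivalence of Alexander complexes, then $8c(T,x)=8c(T',f_*x)$.
\end{theorem}

\begin{proof}
The relative homology is killed by a positive integer $m$ and an Alexander polynomial $p_0\in\Z[t]$, of degree $l$ say. It is therefore killed by $p=p_0+km(t-1)t^l$. For large $k$, this polynomial has $l$ roots near $0$ and one root near $1$. The last root is not $1$, since $p(1)=1$. So $p$ and $\bar p$ are coprime.

Suppose that $H_{j+1}(T',T)$ is the first nonzero relative group. If $j\leq q$, kill it by attaching a cone on $M((\Lambda/p^s)^d,j)$ for suitable $s$ and $d$. The new source is an Alexander complex, and the new relative homology is killed by a power of $p$. After finitely many steps only $H_{q+2}(T',T)\subset H_{q+1}(T)$ remains. This is a lattice, and attaching a cone on its Moore space gives an equivalence. Proposition \ref{prop:cone} applies at each step.
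\end{proof}

\section{The rational calculation}\label{sec:rational}

\subsection{Lie models}

A \emph{Lie model} will mean a minimal differential graded Lie algebra $L$ over $\Q$ with an automorphism $t$. We require that $L$ be free on finitely many generators in degrees $b-1,\dots,q$, and that $L/[L,L]$ be killed by an Alexander polynomial. By \cite{Qu}, $L$ determines a rational $\Z$--space $|L|$, with $H_{j+1}|L|=(L/[L,L])_j$. The rationalisation of every Alexander complex arises in this way. Put $h(L)=\Omega(P_q|L|)$, and define $I(L)\subset h(L)$ as before.

An \emph{integral form} of $L$ is a rational equivalence $T\to|L|$ from an Alexander complex. The space $|L|$ is a telescope of integral forms. For a rational Moore space, use the power maps of $M(C,j)$. In general, induct on the top degree of the homology. Then $|L|$ is the cone of a map from a rational Moore space to a space already written as a telescope. Each finite stage of the source maps into a finite stage of the target, and the cones of these maps give the required telescope.

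So every $x\in h(L)$ lifts to an integral form. Any two lifts, to any two integral forms, agree in a later stage of the telescope. By Theorem \ref{thm:local} we obtain a well-defined class
\[\bar c(L,x)\in\DC_n\otimes\Q.\]
It is invariant under isomorphism and additive under coproducts. We will prove that it is always zero.

A \emph{homology splitting} of $L$ is a pair of maps $L\to L_\pm$ of Lie models which induces an isomorphism from the indecomposables of $L$ to the sum of those of $L_\pm$.

\begin{lemma}\label{lem:exact}
Every homology splitting of Lie models is the rationalisation of a homology splitting $T\to T_\pm$ of integral forms.
\end{lemma}

\begin{proof}
Filter $L$ by $t$--invariant differential subalgebras. In each degree, first adjoin the generators with decomposable image in $L_-$, and then the others. Filter $L_\pm$ accordingly. At each step one target, say $L_-$, gains no generators, and the other changes by a pushout.

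Suppose that $T\to T_\pm$ has been built before this step, and let $Z\to Z_-$ be the map of rational spaces after it. Let $Y$ be the universal cover of the homotopy pullback of $Z\to Z_-\leftarrow T_-$. Then $Y\to Z$ is a rational equivalence and $T$ maps to $Y$. Attach one cone to $T$ to make $T\to Y$ a rational equivalence. Attach the same cone to $T_+$, and leave $T_-$ unchanged. By the five lemma we again have a homology splitting.
\end{proof}

A given class $x$ need not lift to this particular $T$. To deal with this we use weights. A Lie model is \emph{weighted} if it has an additional grading by positive integers, preserved by the differential and by $t$.

\begin{lemma}\label{lem:weight}
Let $L\to L_\pm$ be a homology splitting of weighted Lie models which preserves weights. If it sends $x$ into $I(L_+)$ and $I(L_-)$, then $\bar c(L,x)=0$.
\end{lemma}

\begin{proof}
Take $T\to T_\pm$ from Lemma \ref{lem:exact}. Decompose $x=\sum_{w>0}x_w$ by weight. Each $x_w$ maps into $I(L_\pm)=I(T_\pm)\otimes\Q$. So for a sufficiently divisible integer $a$, the class $\sum a^wx_w$ lifts to a marking of $T$ which maps into $I(T_\pm)$. Its value of $\bar c$ is zero. But it is the image of $x$ under the automorphism of $L$ which multiplies weight $w$ by $a^w$.
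\end{proof}

\subsection{Reduction to weighted models}

\begin{lemma}\label{lem:pad}
Let $W\to W_\pm$ be a homology splitting of Alexander complexes, and let $M=M(C,j)$ with $b\leq j\leq q$. Suppose that $w\colon M\to W$ is nullhomotopic in both $W_+$ and $W_-$. Then for every marked complex $(T,x)$ and every map $\psi\colon W\to T$,
\[c(T\cup_{\psi w}CM,x)=c(T,x).\]
\end{lemma}

\begin{proof}
Put $T'=T\cup_{\psi w}CM$, and let $J$ be the cone of $(\psi w)\cdot w^{-1}\in[M,T\vee W]$. The map $(1,\psi)$ extends to a retraction $J\to T$, so $c(J,x)=c(T,x)$. The nullhomotopies of $w$ give maps $J\to T'\vee W_\pm$. Map a further copy of $T'$ to these two targets by $1$ and $t$ respectively. This splits $(T',x)+(J,-x)$, as one sees by considering the homology of $T$, of $W$ and of $\Sigma M$ in turn.
\end{proof}

\begin{proposition}\label{prop:rees}
For every Lie model $L$ there is a map $f\colon L\to L'$ to a weighted Lie model with $\bar c(L,x)=\bar c(L',f_*x)$ for all $x$.
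\end{proposition}

\begin{proof}
We use a Rees construction. For each generator $e$ of $L$, of degree $j$, let $L'$ have generators $e_1,\dots,e_j$ of degree $j$ and weights $1,\dots,j$. Define
\[L\to L'\otimes\Q[a],\qquad e\mapsto\sum_we_wa^w.\]
An element of degree $j$ maps to a polynomial of degree at most $j$ without constant term. So comparing coefficients defines a differential and an automorphism $t$ of $L'$ commuting with this map. Then $L'$ is a weighted Lie model. Let $f$ be evaluation at $a=1$. It exhibits $L'$ as the result of freely adjoining to $L$ the $e_w$ with $w\geq2$.

We adjoin these one degree at a time. Those of degree $b-1$ add a wedge summand with zero marking. Consider those of degree $j\geq b$. Let $L_0$ be the weighted subalgebra generated by all the $e_w$ of degree less than $j$; it is already present. The new generators are attached by a map $g\colon M(C,j)\to|L_0|$.

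The space $M(C,j)$ is modelled by the free Lie algebra on a free resolution of $C_\Q$. So there is a natural bijection between $[M(C,j),|L_0|]$ and maps $C_\Q[j-1]\to L_0$ in the derived category of $\Q[t^{\pm1}]$. The image of $g$ in $L_0/[L_0,L_0]$ is zero. Indeed its $\Hom$ component vanishes by minimality, and its $\Ext^1$ component vanishes because $L_0$ has no generators of degree $j$. So $g$ lifts to the subcomplex $[L_0,L_0]$.

Let $L_1$ be free on two copies $e,e'$ of the generators of $L_0$. Let $\theta\colon L_0\to L_1$ be the derivation $e\mapsto e'$, and extend the differential and $t$ to $L_1$ so that they commute with $\theta$. Setting all $e'$ to zero, or all $e$ to zero, defines a homology splitting of $L_1$. Both maps kill $\theta[L_0,L_0]$. Let $D$ be the derivation of $L_0$ which multiplies by the weight. Define $\psi\colon L_1\to L_0$ by $e\mapsto e$ and $e'\mapsto De$, so that $\psi\theta=D$. Then $w=\theta D^{-1}g$ satisfies $\psi w=g$, and it is null on both sides of the splitting.

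Choose integral forms $W\to W_\pm$ for this splitting, by Lemma \ref{lem:exact}. By \eqref{eq:moore}, some power of $w$ lifts to $W$ and is null in both $W_\pm$. Taking a power of $g$ does not change its cone rationally. Finally, choose an integral form $T$ of the current Lie model so large that the marking and $\psi|_W$ both lift to it. Lemma \ref{lem:pad} shows that this step preserves $\bar c$.
\end{proof}

\subsection{Commutative algebras}

In this subsection an \emph{algebra} is a finite-dimensional commutative $\Q$--algebra without unit, graded by positive weights. Subalgebras, modules and maps are graded. We consider algebras $R$ equipped with a linear functional $\tau$, not necessarily homogeneous.

Fix a weighted Lie model $L$ and $x\in h(L)$. Let $C_w$ be the space of generators of weight $w$. Define $L_R$ to be the free Lie algebra on $\bigoplus_wC_w\otimes R_w^*$. There is a tautological map
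\[L\to\bigoplus_w(L_R)_w\otimes R_w.\]
Requiring it to commute with the differential and with $t$ makes $L_R$ a weighted Lie model, contravariant in $R$.

The space $P_q|L|$ is modelled by $\bar L=L/(L_{\geq q}+dL_q)$. The group $h(L)$ is the homology in degree $n+2$ of the cone of $t-1$ on the reduced Chevalley--Eilenberg chains of $\bar L$. To a chain, apply the tautological map in each factor, multiply the coefficients in $R$, and apply $\tau$. This is a chain map commuting with $t$. It sends $x$ to a class $x_\tau\in h(L_R)$, which is linear in $\tau$ and natural in $R$. Put
\[\langle R,\tau\rangle=\bar c(L_R,x_\tau).\]
For $R=a\Q[a]/(a^k)$ with $k$ large, and $\tau(a^w)=1$ for $0<w<k$, this is $\bar c(L,x)$.

The bound on the Postnikov section gives the following implication:
\begin{equation}\label{eq:cubic}
\tau(R^3)=0\quad\Longrightarrow\quad x_\tau\in I(L_R).
\end{equation}
Indeed $x$ is represented by chains of degrees $n+1$ and $n+2$, whose factors have degree at most $q$. For $n$ even every term has at least three factors, so $x_\tau=0$. For $n$ odd the only other terms are products of two factors of degree $q$. A $t$--invariant cycle of this form lies in the graded symmetric square of $\pi_q|L_R|$, so it represents an element of $I(L_R)$.

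\begin{lemma}\label{lem:expand}
Suppose that $R=R_++R_-$ for subalgebras $R_\pm$ with intersection $R_0$. Suppose that there are algebra retractions $\rho_\pm\colon R_\pm\to R_0$ with $\tau=\tau\rho_\pm$ on $R_\pm^3$. Then $\langle R,\tau\rangle=\langle R_0,\tau|_{R_0}\rangle$.
\end{lemma}

\begin{proof}
Map the coproduct of $L_R$ and $L_{R_0}$ to $L_{R_\pm}$. On $L_R$ use the maps induced by inclusion. On $L_{R_0}$ use $\rho_+^*$ and $t\rho_-^*$. This is a homology splitting, because $R=R_0\oplus\ker\rho_+\oplus\ker\rho_-$ and $t-1$ is invertible. By \eqref{eq:cubic} it sends the difference of the two markings into $I(L_{R_\pm})$. Apply Lemma \ref{lem:weight}.
\end{proof}

Let $D$ be the derivation of $R$ which multiplies by the weight. Put $R[\eps]=R\oplus\eps R$, where $\eps^2=0$ and $\eps$ has weight zero. Then $\iota(s)=s+\eps Ds$ is an algebra map $R\to R[\eps]$.

\begin{lemma}\label{lem:square}
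Let $N$ be a finite-dimensional $R$--module in positive weights, and let $R\ltimes N$ be the split square-zero extension. If $\sigma$ is a functional on $N$ supported in a single weight $w$, then $\langle R\ltimes N,\tau+\sigma\rangle=\langle R,\tau\rangle$.
\end{lemma}

\begin{proof}
Write $N=\Q z\oplus N_0$, with $z$ homogeneous and $RN\subset N_0$. Let $\chi\colon N\to\Q$ be the coefficient of $z$. By induction on dimension it suffices to replace $N$ by $N_0$. Let $d=w-\operatorname{weight}(z)$. Put $\kappa=1/d$ if $d>0$, and $\kappa=0$ otherwise.

Let $A=R[\eps]$, with subalgebras $A_+=R$ and $A_-=\eps R$. Let $F=\Q\zeta\oplus A\zeta$ be the free $A$--module on a generator $\zeta$ of the same weight as $z$. Define
\[f\colon F\to N,\qquad f\big((k+s+\eps s')\zeta\big)=\big(k+s+\kappa(s'-Ds)\big)z,\]
for $k\in\Q$ and $s,s'\in R$. The Leibniz rule gives $f(\iota(s)m)=sf(m)$ for $m\in F$. Also $\sigma f(A_+\zeta)=0$. This holds because only elements $s$ of weight $d$ contribute, and for these $s=\kappa Ds$.

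Let $\mathcal N\subset N\oplus F$ consist of the pairs $(y,\chi(y)\zeta+a\zeta)$ with $y\in N$ and $a\in A$. It is a module over $R\times A$. We identify it with $N\oplus A\zeta$ as a vector space. Consider
\[J=(R\times A)\ltimes\mathcal N=R\oplus A\oplus N\oplus A\zeta,\qquad\tau_J=(\tau,\,0,\,\sigma,\,-\sigma f).\]
We apply Lemma \ref{lem:expand} to $J$ in two ways.

First take the subalgebras $J_\pm=R\oplus A_\pm\oplus N\oplus A_\pm\zeta$. Their intersection is $R\ltimes N$, and they retract onto it by killing $A_\pm\oplus A_\pm\zeta$. The last component of an element of $J_\pm^3$ lies in $A_\pm^2\zeta$. This is killed by $\sigma f$, since $\sigma f(A_+\zeta)=0$ and $A_-^2=0$. Hence
\[\langle J,\tau_J\rangle=\langle R\ltimes N,\tau+\sigma\rangle.\]

Next let $\Delta=\{(s,\iota s)\}\subset R\times A$ and $G=\{(f(m),m):m\in F\}\subset\mathcal N$. Take
\[J'_+=R\oplus A\oplus N_0,\qquad J'_-=\Delta\oplus N_0\oplus G.\]
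These are subalgebras, the second because $f(\iota(s)m)=sf(m)$. They span $J$ and meet in $\Delta\oplus N_0\cong R\ltimes N_0$. Retract $J'_+$ by $(s,a,y)\mapsto(s,\iota s,y)$, which preserves $\tau_J$. Retract $J'_-$ by killing the ideal $G$. The $G$--component of a product has $m\in A\zeta$, and on such elements $\tau_J$ equals $\sigma f(m)-\sigma f(m)=0$. Hence
\[\langle J,\tau_J\rangle=\langle R\ltimes N_0,\tau+\sigma|_{N_0}\rangle.\qedhere\]
\end{proof}

\begin{theorem}\label{thm:vanish}
For every marked complex $(T,x)$, the class $c(T,x)$ has finite order.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:rees} it is enough to treat weighted Lie models. So it is enough to show that $\langle R,\tau\rangle=0$ for all $R$ and $\tau$.

Let $\tau_w$ be the weight $w$ component of $\tau$, and define $\sigma$ on $\eps R$ by $\sigma(\eps s)=-\tau_w(s)/w$. The square-zero ideal $\eps R\subset R[\eps]$ has two complementary subalgebras, $R$ and $\iota(R)$. The functional $\tau+\sigma$ restricts to $\tau$ on the first and to $\tau-\tau_w$ on the second. Applying Lemma \ref{lem:square} to each gives
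\[\langle R,\tau\rangle=\langle R[\eps],\tau+\sigma\rangle=\langle R,\tau-\tau_w\rangle.\]
Remove the components of $\tau$ one at a time. Finally $\langle R,0\rangle=0$, since a complex with zero marking is split by the identity and the map to a point.
\end{proof}

\section{Signatures determine double knot-cobordism modulo torsion}\label{sec:knots}

\begin{theorem}\label{thm:main}
Let $K$ be an admissible $n$--knot. If $n$ is even, or if $n$ is odd and the rational Blanchfield form of $K$ is hyperbolic, then $K$ has finite order in $\DC_n$.
\end{theorem}

\begin{proof}
Combine Proposition \ref{prop:compare} and Theorem \ref{thm:vanish}.
\end{proof}

\begin{theorem}\label{thm:odd}
Let $K$ be an admissible knot of odd dimension $n\geq7$. Some positive multiple of $K$ is doubly cobordant to a simple knot. Moreover $K$ has finite order in $\DC_n$ if and only if all $\sigma_{\omega,l}(K)$ vanish.
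\end{theorem}

\begin{proof}
By \cite{Le77} there is a simple knot $K'$ with the same Blanchfield form as $K$. The knot $K\#-K'$ is admissible and has hyperbolic Blanchfield form, so it has finite order by Theorem \ref{thm:main}. A sum of simple knots is simple, which proves the first statement.

A rational Blanchfield form determines a hermitian form over the number field $\Q[t]/(p)$ for each symmetric irreducible $p$ and each $l\geq1$. These forms are additive, and the Blanchfield form is hyperbolic exactly when they are all Witt trivial \cite{Mi,Le89,OrW}. Their signatures are the $\sigma_{\omega,l}$. So the $\sigma_{\omega,l}$ are homomorphisms $\DC_n\to\Z$, and they vanish on elements of finite order. Conversely, a hermitian form over a number field whose signatures vanish has finite order in the Witt group. If all $\sigma_{\omega,l}(K)$ vanish, some multiple of $K$ therefore has hyperbolic rational Blanchfield form, and Theorem \ref{thm:main} applies.
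\end{proof}

\begin{corollary}\label{cor:DL}
Let $\mathcal A_n\subset\DC_n$ be the subgroup represented by admissible knots. For $n$ even, $\mathcal A_n$ is a torsion group. For $n$ odd, it is the direct sum of a torsion group and a free abelian group of countably infinite rank. In both cases the kernel of $\sigma^{DL}|_{\mathcal A_n}$ is torsion.
\end{corollary}

\begin{proof}
Only the odd case needs an argument. The signatures embed $\mathcal A_n$ modulo torsion in a free abelian group of countable rank. The rank is infinite because simple knots represent every class in the ordinary knot-cobordism group, which has infinite rank \cite{Le69}. By \cite{Or}, the class $\sigma^{DL}(K)$ determines the double Witt class of the Blanchfield form, and hence the signatures.
\end{proof}

We close with the limits of the method.

\begin{remark}\ 
\begin{enumerate}
\item The results concern $\DC_n$ modulo torsion. We have not computed the torsion subgroup or bounded its exponent, and we do not decide whether an individual knot is doubly slice.
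\item The vanishing of $H_1(\widetilde X_K)$ makes the $\Z$--spaces simply connected. Sections \ref{sec:local} and \ref{sec:rational} depend on this, and we do not know whether the theorems hold for all knot groups.
\item The vanishing of $H_2(\widetilde X_K)$ in odd dimensions enters through \eqref{eq:num}. Without it, the map \eqref{eq:counit} need not be onto, and $H_{q+1}(P\times E)$ need not be an Alexander module. A different construction of completions might remove this hypothesis.
\end{enumerate}
\end{remark}

\end{document}
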